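\documentclass[11pt,reqno]{amsart}
\usepackage{mathtools,amsmath,amssymb,mathrsfs}
\usepackage[hmargin=2.7cm,vmargin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\ii{\mathrm{i}}
\def\dd{\,\mathrm{d}}
\def\dG{\mathrm{d}\Gamma}
\def\one{\mathbf{1}}
\def\eps{\varepsilon}
\def\fq{\mathfrak{q}}
\def\fm{\mathfrak{m}}
\def\Hf{\hat H_{\mathrm f}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Sharp thresholds for the classical limit of QED]{Sharp regularity thresholds for the derivation of classical electrodynamics from QED}
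\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how rough a charge distribution may be for the Pauli--Fierz dynamics to converge, as $\hslash\to0$, to the Newton--Maxwell flow.
\begin{itemize}
\item For motions slower than light, we prove Bohr's correspondence principle for square integrable charges and all states of bounded energy. For one particle, and states that carry no energy to infinite frequencies, we reach the regularity $H^{-1/2}$, below which the Hamiltonian is not defined. Both results gain a full derivative over the theorem of Ammari, Falconi and Hiroshima, and neither exponent can be lowered.
\item For arbitrary speeds, we show that the exponents of these authors are optimal, which confirms the ultraviolet threshold that they conjectured for Hadamard stability. Radial charges still allow a gain of half a derivative, and this covers the uniformly charged ball.
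\end{itemize}
The proofs use no bound on the number of photons and no quantum propagation of regularity.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In the usual mathematical models of electrodynamics, a particle is coupled to the Maxwell field through a charge that is spread out in space. Classically this gives the Newton--Maxwell system, and after quantization the Pauli--Fierz Hamiltonian \cite{Sp}. No physical principle selects the profile of the charge. One would therefore like the relation between the two theories to depend on this profile as little as possible.

\medskip
That relation is Bohr's correspondence principle. It was proved for coherent states by Knowles \cite{Kn}, and for general states by Ammari, Falconi and Hiroshima \cite{AFH}, whose work is our starting point. They measure the regularity of the field by an exponent $\sigma\in[\frac12,1]$, where $\sigma=\frac12$ means finite energy, and require the charges to have $s=\frac32-\sigma$ derivatives in $L^2$. On the states they impose moment bounds for the energy, the positions, the photon number and the quantized norm of order $\sigma$. They also construct a measurable classical flow, and conjecture that their assumptions are the threshold for Hadamard stability when $\sigma=1$. Recently Jougla and Leopold \cite{JL} obtained a rate of convergence for well localized states and for mixtures of coherent states, under the same assumption on the charges. This assumption asks for at least half a derivative, so it excludes the uniformly charged ball.

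\medskip
Here we find the smallest Sobolev exponent $s$ for which the classical problem is well posed, and we prove the correspondence principle in the whole of that range. The answer depends on whether the nonrelativistic particles may reach the speed of light:
\[
\begin{array}{c|c|c}
\text{arbitrary speeds}&\text{slower than light, several particles}&\text{slower than light, one particle}\\ \hline
\rule{0pt}{2.6ex} s=\frac32-\sigma&s=0&s=\frac12-\sigma
\end{array}
\]
The first exponent is forced by the Cherenkov resonance. In the regime where a nonrelativistic model is physically meaningful, much rougher charges are allowed.

\medskip
We follow the general scheme of \cite{AN08,AN15,AFH}, which leads from Wigner measures to a characteristic equation and then to a measure on trajectories. Its implementation has to change, because at our regularity we can rely only on the quadratic form of the Hamiltonian. We cut the state into pieces of bounded energy, and obtain the required uniform integrability from the almost invariance of this form under Weyl operators. When $s<0$, the energy does not even control the Lorentz force. We then discard the momentum of the particle, and follow the sum of this momentum and that of the high frequency photons. In the limit we obtain trajectories with a defect of momentum that is dominated by a defect of energy, and we show that below the speed of light these are true solutions.

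\medskip
Several ingredients have well known ancestors. The gain of regularity caused by the gap between particle and wave speeds is familiar from kinetic theory \cite{BGP}. The coercivity of energy minus velocity times momentum underlies the stability theory of solitons \cite{BG,IKM}, and the domination of defects by the energy is used in weak--strong uniqueness theorems for fluids \cite{BDS}. Semiclassical limits with non-Lipschitz forces go back to \cite{LP}. Wigner measures on the energy space appear in \cite{BCFF}. See also \cite{BDD,Fal} for the classical Cauchy problem with more regular charges, and \cite{Far} for the correspondence principle with a scalar field.

\medskip
Section~\ref{sec.NM} treats the classical equation. Section~\ref{sec.PF} contains the estimates on the Pauli--Fierz form, and Section~\ref{sec.CH} the passage to the limit. The theorems are proved in Section~\ref{sec.proof}. Appendix~\ref{appA} states the superposition principle that we use, and Appendix~\ref{appB} develops the semiclassical calculus.

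\bigskip
{\bf Notations and main results:}
We consider $n$ particles with masses $m_i>0$ in $\R^d$, $d\ge3$. The speed of light is $1$; the factors $2\pi$ in \cite{AFH} are removed by rescaling the positions. Scalar products $\langle\cdot,\cdot\rangle$ are antilinear on the left, and the dot product is bilinear.

\subsubsection*{Newton--Maxwell equation:}
A field is a map $\alpha:\R^d\to\C^d$ with $k\cdot\alpha(k)=0$. We put $\|\alpha\|_\sigma=\||k|^\sigma\alpha\|_{L^2}$. Let $\mathfrak H$ be the space of square integrable fields, and $\mathfrak D$ the subspace of those with compact support in $\R^d\setminus\{0\}$. For $\sigma\in[\frac12,1]$, the phase spaces of points $u=(p,q,\alpha)$, $p,q\in\R^{dn}$, are
\[
Y^\sigma=\{u:\|\alpha\|_{1/2}+\|\alpha\|_\sigma<\infty\},\qquad
X^\sigma=\{u:\|\alpha\|_0+\|\alpha\|_\sigma<\infty\}\subset Y^\sigma,
\]
with their natural norms. The $X^\sigma$ are the spaces of \cite{AFH}, and $Y=Y^{1/2}$ is the energy space.

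The form factor $\chi_i$ is the Fourier transform of a real charge distribution, so that $\chi_i(-k)=\overline{\chi_i(k)}$. We always assume
\begin{equation}\label{A}\tag{$A$}
V\in\mathscr C_b^2(\R^{dn},\R)
\end{equation}
and, for some $s\ge-\frac12$ and all $i$,
\begin{equation}\label{B}\tag{$B_s$}
|k|^{-1}\chi_i\in L^2(\R^d),\qquad |k|^{s}\chi_i\in L^2(\R^d).
\end{equation}
Let $\Pi_k$ be the orthogonal projection onto $k^\perp$, and $(e_\nu)$ the canonical basis of $\R^d$. Set
\begin{gather*}
g_i^\nu(x)(k)=\frac{\chi_i(k)}{\sqrt{2|k|}}\,e^{-\ii k\cdot x}\,\Pi_ke_\nu,\qquad
A_i^\nu(x,\alpha)=2\Ree\langle g_i^\nu(x),\alpha\rangle,\\
v_i=\frac{p_i-A_i(q_i,\alpha)}{m_i},\qquad
H(u)=\sum_i\frac{m_i}2|v_i|^2+V(q)+\|\alpha\|_{1/2}^2 .
\end{gather*}
The Newton--Maxwell equation is
\begin{equation}\label{NM}
\dot q_i=v_i,\qquad
\dot p_i=\sum_\nu v_i^\nu\nabla A_i^\nu(q_i,\alpha)-\nabla_{q_i}V(q),\qquad
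\ii\dot\alpha=|k|\alpha-\sum_{i,\nu}v_i^\nu g_i^\nu(q_i).
\end{equation}
A solution in $Y^\sigma$ is a continuous $Y^\sigma$-valued curve satisfying \eqref{NM}, with the last equation in Duhamel form. We call $u$ \emph{subluminal} if $|v_i|<1$ for all $i$.

\subsubsection*{Pauli--Fierz Hamiltonian:}
On $\mathscr H=L^2(\R^{dn})\otimes\Gamma_{\mathrm s}(\mathfrak H)$ we have the positions $\hat q$, the momenta $\hat p=-\ii\hslash\nabla$, and the annihilation and creation operators with $[\hat a(f),\hat a^*(f')]=\hslash\langle f,f'\rangle$, where $0<\hslash\le1$. We write
\begin{gather*}
\phi(f)=\hat a(f)+\hat a^*(f),\qquad \dG(\omega)=\int\omega(k)\,\hat a^*(k)\cdot\hat a(k)\dd k,\qquad \Hf=\dG(|k|),\\
m_i\hat v_i^\nu=\hat p_i^\nu-\phi(g_i^\nu(\hat q_i)),\qquad
\hat H^0=\sum_i\frac{\hat p_i^2}{2m_i}+\Hf,\qquad
\hat H=\sum_i\frac{m_i}2\hat v_i^2+V(\hat q)+\Hf .
\end{gather*}
The self-adjoint operator $\hat H$ is defined by its quadratic form; see Section~\ref{sec.PF}. Under the assumptions of \cite{AFH} it is the operator used there. A density matrix evolves as $\varrho_\hslash(t)=e^{-\ii t\hat H/\hslash}\varrho_\hslash e^{\ii t\hat H/\hslash}$.

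\subsubsection*{Wigner measures:}
From now on $\hslash$ runs through an arbitrary sequence tending to zero.

\begin{defn}
Let $\mu$ be a Borel probability measure on $Y$. We write $\varrho_\hslash\to\mu$ if, for all $x,y\in\R^{dn}$ and $f\in\mathfrak D$,
\begin{equation}\label{wig}
\Tr\big[\varrho_\hslash\,e^{\ii(x\cdot\hat q+y\cdot\hat p+\phi(f))}\big]\longrightarrow
\int_Ye^{\ii(x\cdot q+y\cdot p+2\Ree\langle f,\alpha\rangle)}\dd\mu(u).
\end{equation}
\end{defn}

\subsubsection*{Main results:}
Fix $\sigma\in[\frac12,1]$. We distinguish four cases. The first two concern subluminal motions, and the last two arbitrary speeds.
\begin{itemize}
\item[(a)] $(B_0)$ holds.
\item[(b)] $n=1$, $\sigma>\frac12$, and $(B_{1/2-\sigma})$ holds.
\item[(c)] $(B_{3/2-\sigma})$ holds. This is the assumption of \cite{AFH}.
\item[(d)] $\sigma<1$, $(B_0)$ holds, and $|\chi_i(k)|\le\rho(|k|)$ for $|k|>1$, where
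\[
\sup_{l\ge0}\int_{S_l}|k|\,\rho(|k|)^2\dd k<\infty,\qquad S_l=\{2^l<|k|\le2^{l+1}\}.
\]
\end{itemize}

\begin{thm}[Continuous flow]\label{thm.flow}
In each of these cases, let $u_0\in Y^\sigma$, and let $u_0$ be subluminal in cases {\rm(a)} and {\rm(b)}. Then \eqref{NM} has a unique solution $\Phi_t(u_0)$ in $Y^\sigma$ on an open interval $I(u_0)\ni0$ with the following properties.
\begin{itemize}
\item[(i)] In cases {\rm(c)} and {\rm(d)}, $I(u_0)=\R$.
\item[(ii)] In cases {\rm(a)} and {\rm(b)} the solution is subluminal, and $\limsup\max_i|v_i(t)|=1$ at any finite endpoint of $I(u_0)$. In particular, $I(u_0)=\R$ if $H(u_0)<\inf V+\frac12\min_im_i$.
\item[(iii)] The map $(t,u_0)\mapsto\Phi_t(u_0)$ is continuous from an open subset of $\R\times Y^\sigma$ to $Y^\sigma$. The same holds with $X^\sigma$ in place of $Y^\sigma$.
\end{itemize}
\end{thm}

Let $\Omega_t$ be the set of data $u_0$ as above with $t\in I(u_0)$. It is a Borel subset of $Y$. Our basic assumption on the states is that the energy is tight:
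\begin{equation}\label{S}\tag{$S$}
\lim_{R\to\infty}\limsup_{\hslash\to0}\Tr\big[\varrho_\hslash\,\one(\hat H^0>R)\big]=0 .
\end{equation}
In case (b) only, we also ask that no energy escapes to infinite frequencies at time zero:
\begin{equation}\label{S'}\tag{$S'$}
\forall\eps>0,\qquad\lim_{\Lambda\to\infty}\limsup_{\hslash\to0}\Tr\big[\varrho_\hslash\,\one\big(\dG(|k|\one_{|k|>\Lambda})>\eps\big)\big]=0 .
\end{equation}

\begin{thm}[Classical limit]\label{thm.limit}
Consider any of the cases {\rm(a)--(d)}. Suppose that $\varrho_\hslash\to\mu_0$ and that \eqref{S} holds, together with \eqref{S'} in case {\rm(b)}. Let $t\in\R$.
\begin{itemize}
\item[(i)] Every subsequence of $\varrho_\hslash(t)$ has a convergent subsequence, and every limit satisfies $\mu_t\ge(\Phi_t)_\sharp(\mu_0|_{\Omega_t})$.
\item[(ii)] If $\mu_0(\Omega_t)=1$, then $\varrho_\hslash(t)\to(\Phi_t)_\sharp\,\mu_0$.
\item[(iii)] If moreover $\mu_0(X^\sigma)=1$ and \eqref{wig} holds at time zero for all $f\in\mathfrak H$, then it holds at time $t$ for all $f\in\mathfrak H$.
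\end{itemize}
\end{thm}

For square integrable charges the limit obeys the Newton--Maxwell equation at every speed, even where solutions are not unique.

\begin{thm}[Superposition of solutions]\label{thm.sup}
Assume $(B_0)$, \eqref{S} and $\varrho_\hslash\to\mu_0$, and let $T>0$. Along a subsequence there is a probability measure $\eta$ on $\mathscr C([0,T],Y)$, carried by solutions of \eqref{NM}, such that for every $t\in[0,T]$ the states $\varrho_\hslash(t)$ converge to the law of $u(t)$ under $\eta$.
\end{thm}

\begin{thm}[Optimality]\label{thm.opt}
In each item below there are form factors satisfying \eqref{B}, a potential satisfying \eqref{A}, and a datum $u_0\in X^\sigma$ with the stated property.
\begin{itemize}
\item[(i)] Let $n=1$, $\sigma<1$ and $s<\frac32-\sigma$. Several global solutions in $X^\sigma$ start from $u_0$. For every small $t>0$ there are two families of coherent states, with centres tending to $u_0$ in $X^\sigma$, whose limits at time $t$ are mutually singular.
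\item[(ii)] Let $n=1$, $\sigma=1$ and $s<\frac12$. Every solution in $Y$ starting from $u_0$ satisfies $\|\alpha(t)\|_1^2\ge c/t$ for small $t>0$, with $c>0$. Thus there is no solution in $X^1$.
\item[(iii)] Let $n=2$ and $\frac12-\sigma\le s<0$. Several subluminal local solutions in $X^\sigma$ start from $u_0$. Here one can take $V=0$.
\end{itemize}
\end{thm}

\begin{remark}\mbox{}
\begin{enumerate}
\item The moment bounds of \cite{AFH} imply \eqref{S} and $\mu_0(X^\sigma)=1$, and also \eqref{S'} when $\sigma>\frac12$. Hence case (c) contains the main results of \cite{AFH}.
\item Theorems~\ref{thm.flow} and~\ref{thm.opt}(ii) show that $s=\frac12$ is the threshold for Hadamard well-posedness in $X^1$. This is the ultraviolet part of the conjecture in \cite{AFH}.
\item Without $|k|^{1/2-\sigma}\chi_i\in L^2$, the integral that defines the Lorentz force diverges for some $u\in X^\sigma$. Without $|k|^{-1/2}\chi_i\in L^2$, the vector potential is not an operator on $\mathscr H$. So the exponent in (b), and in (a) for $\sigma=\frac12$, is the least for which the problem makes sense. Together with Theorem~\ref{thm.opt}, this justifies the table above.
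\item If $V$ is the smeared Coulomb potential, then $(B_0)$ implies \eqref{A}. For two identical charges \eqref{A} in turn implies $\chi\in L^2$, since the Laplacian of the pair potential has Fourier transform proportional to $|\chi|^2$.
\item Case (d) includes all radial charges with $(B_{1/2})$. It also includes the uniformly charged ball, for which $\rho(r)=Cr^{-(d+1)/2}$. For the ball, the correspondence principle thus holds for all times and all states of bounded energy.
\item We do not know whether \eqref{S'} can be omitted in case (b), nor whether the condition in (d) is optimal. We obtain no rate of convergence.
\end{enumerate}
\end{remark}

We give the proofs for $t\ge0$. Negative times are treated in the same way.

\section{Newton--Maxwell equation}\label{sec.NM}

In this section we assume $(B_{1/2-\sigma})$, which holds in all four cases. Given a Lipschitz trajectory $q$ with $v=\dot q$, put
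\[
\theta_i(t,k)=k\cdot q_i(t)-|k|t,\qquad b_i(t,k)=\int_0^te^{-\ii\theta_i(\tau,k)}v_i(\tau)\dd\tau .
\]
The Duhamel form of the field equation is
\begin{equation}\label{duh}
\alpha(t,k)=e^{-\ii t|k|}\Big(\alpha_0(k)+\ii\sum_j\frac{\chi_j(k)}{\sqrt{2|k|}}\,\Pi_kb_j(t,k)\Big).
\end{equation}
The field energy, the field momentum and the Lorentz force are
\[
\mathcal E=\int|k||\alpha|^2\dd k,\qquad\mathcal K=\int k|\alpha|^2\dd k,\qquad
F_i=\Ree\int\ii\sqrt{2|k|}\,\bar\chi_i\,e^{\ii k\cdot q_i}L_k(v_i)\alpha\dd k,
\]
where $L_k(v)\xi=\xi+|k|^{-1}\big((v\cdot\xi)k-(v\cdot k)\xi\big)$. A superscript $\Lambda$ means that the integral is restricted to $|k|\le\Lambda$. If $\|\alpha_0\|_{1/2}<\infty$, differentiating \eqref{duh} gives, for almost every $t$,
\begin{equation}\label{bal}
\frac{\mathrm d}{\mathrm dt}A_i^\Lambda=\sum_\nu v_i^\nu\nabla A_i^{\nu,\Lambda}-F_i^\Lambda,\qquad
\frac{\mathrm d}{\mathrm dt}\mathcal E^\Lambda=-\sum_iv_i\cdot F_i^\Lambda,\qquad
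\frac{\mathrm d}{\mathrm dt}\mathcal K^\Lambda=-\sum_{i,\nu}v_i^\nu\nabla A_i^{\nu,\Lambda}.
\end{equation}
The source term does not contribute to the first identity, because $\langle g_i^\nu,\one_{|k|\le\Lambda}g_j^{\nu'}\rangle$ is real by the symmetry $k\mapsto-k$.

If $\|\alpha\|_{1/2}+\|\alpha\|_\sigma$ is bounded, we may let $\Lambda\to\infty$. Hence, in $Y^\sigma$, equation \eqref{NM} is equivalent to \eqref{duh} together with
\begin{equation}\label{red}
m_i\dot v_i=F_i-\nabla_{q_i}V(q),\qquad
F_i=\Ree\int e^{\ii\theta_i}L_k(v_i)\Big(f_i-\sum_j\bar\chi_i\chi_j\Pi_kb_j\Big)\dd k ,
\end{equation}
where $f_i=\ii\sqrt{2|k|}\,\bar\chi_i\alpha_0\in L^1$. It also follows that $H$ is conserved, and that the total momentum $\mathcal M(u)=\sum_ip_i+\mathcal K$ has derivative $-\sum_i\nabla_{q_i}V$. Solutions of \eqref{red} are understood to have Lipschitz velocities.

\begin{lemma}\label{lem.osc}
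Let $q:[0,T]\to\R^d$ have a Lipschitz velocity with $|v|\le c<1$. Let $\theta=k\cdot q-|k|t$, and let $G$ be Lipschitz. For $0\le t'\le t\le T$,
\begin{equation}\label{osc1}
\Big|\int_{t'}^te^{\pm\ii\theta}G\Big|\le\frac{C_c}{|k|}\Big(\sup_{[0,t]}|G|\Big(1+\int_0^t|\dot v|\Big)+\int_0^t|\dot G|\Big).
\end{equation}
If $q'$ is a second such curve with $q'(0)=q(0)$, then, with $C$ independent of $k$, $t$ and $G$,
\begin{equation}\label{osc2}
\Big|\int_0^t(e^{\pm\ii\theta}-e^{\pm\ii\theta'})G\Big|\le C\|G\|_{W^{1,\infty}}\int_0^t|v-v'| .
\end{equation}
\end{lemma}

\begin{proof}
We have $|\dot\theta|\ge(1-c)|k|$ and $|\ddot\theta|\le|k||\dot v|$, so one integration by parts gives \eqref{osc1}. Let $z=q-q'$, and let $\theta^r$ be the phase of $q^r=q'+rz$. Then
\begin{equation}\label{interp}
e^{\ii\theta}-e^{\ii\theta'}=\int_0^1\ii(k\cdot z)\,e^{\ii\theta^r}\dd r .
\end{equation}
Apply \eqref{osc1} to $q^r$ with the amplitude $(k\cdot z)G$, and use $\sup_{[0,t]}|z|\le\int_0^t|\dot z|$.
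\end{proof}

\begin{lemma}\label{lem.ex}
Let $c>0$, and suppose that either $c<1$ or $(B_{\sigma-1/2})$ holds. Consider data in $Y^\sigma$ and solutions of \eqref{red} with speeds at most $c$.
\begin{itemize}
\item[(i)] If the initial speeds are less than $c$, there is a local solution. Every solution can be continued until some speed reaches $c$. Its accelerations up to time $T$ are bounded in terms of $c$, $T$ and the norms $\|f_i\|_{L^1}$.
\item[(ii)] A solution on $[0,T]$ defines through \eqref{duh} a solution of \eqref{NM} in $Y^\sigma$. If the data of a sequence of solutions converge in $Y^\sigma$, then a subsequence converges in $\mathscr C([0,T],Y^\sigma)$ to a solution. The same holds in $X^\sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
We always have $|b_j|\le cT$. If $c<1$, then \eqref{osc1} also gives $|b_j(t,k)|\le C|k|^{-1}(1+\int_0^t|\dot v|)$. Moreover $\chi_i\chi_j/|k|\in L^1$, and $\chi_i\chi_j\in L^1$ under $(B_{\sigma-1/2})$. In both situations, the acceleration prescribed by \eqref{red} is therefore at most $C_0(1+\int_0^t|\dot v|)$. By dominated convergence, it depends continuously on $f_i\in L^1$, on $q(0)$, and on $v$ in an equi-Lipschitz set with the uniform topology.

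For small $\tau$, the integrated equation maps the compact convex set of $2C_0$-Lipschitz velocities on $[0,\tau]$ with the given initial value into itself. Schauder's theorem gives a local solution. Gr\"onwall's lemma bounds the accelerations, and the Arzel\`a--Ascoli theorem gives compactness of the trajectories in $\mathscr C^1$.

The sum in \eqref{duh} is dominated by $C\sum_j|\chi_j||k|^{-1/2}\min(1,|k|^{-1})$ if $c<1$, and by $C\sum_j|\chi_j||k|^{-1/2}$ otherwise. In either situation this function has finite norms $\|\cdot\|_0$ and $\|\cdot\|_\sigma$, so dominated convergence proves (ii). It also shows that a solution on $[0,T)$ has a limit in $Y^\sigma$ at time $T$. If the speeds there are less than $c$, the solution can be continued.
\end{proof}

\begin{prop}\label{prop.uniq}
In each of the cases {\rm(a)--(d)}, two solutions of \eqref{red} with the same datum $u_0$, as in Theorem~\ref{thm.flow}, agree for small times.
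\end{prop}

\begin{proof}
Call the solutions $q$ and $q'$, and let $D(t)=\sup_{[0,t]}|v-v'|$. We work on a short interval, on which $|q-q'|\le D$, and we subtract the integrated equations. The potential contributes at most $C\int_0^tD$. In cases (a)--(c) we prove the same bound for the force, and Gr\"onwall's lemma concludes.

\smallskip\noindent\emph{Case} (a). By \eqref{osc2}, $|b_j-b_j'|\le C\int_0^tD$ uniformly in $k$. The amplitude $L_k(v_i)(f_i-\sum_j\bar\chi_i\chi_j\Pi_kb_j)$ has $W^{1,\infty}$ norm in time at most $C(|f_i|+\sum_j|\chi_i\chi_j|)$, which is integrable in $k$. A second application of \eqref{osc2} gives the bound.

\smallskip\noindent\emph{Case} (b). The term with $f$ is treated as in case (a). The other term is $-\Ree\int|\chi|^2\Sigma\dd k$, where
\[
\Sigma=\iint_{0<\tau'<\tau<t}e^{\ii(\theta(\tau)-\theta(\tau'))}L_k(v(\tau))\,\Pi_kv(\tau')\dd\tau'\dd\tau .
\]
Evaluate $\Sigma$ on $q^r=q'+rz$, with $z=q-q'$, and put $\tilde b(\tau)=\int_\tau^te^{\ii\theta}L_k(v)$. Writing $z(\tau)-z(\tau')=\int_{\tau'}^\tau\dot z$ and using Fubini's theorem, we find
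\[
\partial_r\Sigma=\int_0^t\Big(\ii(k\cdot\dot z)\,\tilde b\,\Pi_kb+e^{\ii\theta}\big(L_k(\dot z)-1\big)\Pi_kb+e^{-\ii\theta}\,\tilde b\,\Pi_k\dot z\Big)\dd\tau .
\]
By \eqref{osc1}, $|b|+|\tilde b|\le C/|k|$. Hence $|\partial_r\Sigma|\le C|k|^{-1}\int_0^tD$, and $|\chi|^2/|k|$ is integrable.

\smallskip\noindent\emph{Case} (c). Here $(1+|k|)f_i$ and $(1+|k|)\chi_i\chi_j$ are integrable. As in \cite{AFH}, it suffices to use $|e^{\ii\theta_i}-e^{\ii\theta_i'}|\le|k|D$.

\smallskip\noindent\emph{Case} (d). Let $N\ge1$. Split the integrals that contain $\bar\chi_i\chi_j$ at $|k|=2^N$. The same elementary estimate bounds their difference by $C(ND+2^{-N})$. If $|v_i(0)|<1$, the term with $f_i$ is treated as in case (a).

Suppose that $|v_i(0)|\ge1$. On a short interval, the interpolating curves satisfy $|q_i^r(t)-q_i^r(t')|\ge\frac12|t-t'|$. The frequencies $|k|\le1$ and the variation of $L_k(v_i)$ contribute $CD$. Since $L_k$ is affine with bounded coefficients, what remains is a bounded combination of integrals
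\[
\int_{|k|>1}(e^{\ii\theta_i}-e^{\ii\theta_i'})\,\rho(|k|)\,\xi(k)\dd k,\qquad\xi\in L^2 .
\]
The part $|k|>2^N$ is at most $C2^{-N/2}$. For $0\le l<N$, consider the operator
\[
T_l\xi(t)=\int_{S_l}e^{\ii\theta_i^r(t,k)}|k|\,\rho(|k|)\,\xi(k)\dd k
\]
from $L^2_k$ to $L^2_t$. Since $d\ge3$, the spherical mean of $e^{\ii k\cdot x}$ is $O((1+|k||x|)^{-1})$. So the kernel of $T_lT_l^*$ is at most $C2^l(1+2^l|t-t'|)^{-1}$, and Schur's test gives $\|T_l\|^2\le C(1+l)$, uniformly in $r$. By \eqref{interp}, the part $1<|k|\le2^N$ is then at most $D(t)K_N(t)$, where
\[
\|K_N\|_{L^2_t}\le C\sum_{l<N}\sqrt{1+l}\;\|\xi\|_{L^2(S_l)}\le CN .
\]
Altogether $D(t)\le C2^{-N/2}+C\int_0^t(N+K_N)D$, and hence $D(t)\le C2^{-N/2}e^{CN\sqrt t}$. For small $t$ this tends to zero as $N\to\infty$.
\end{proof}

In case (b) we need uniqueness in a larger class. Let $n=1$. We say that $u\in Y$ is \emph{compatible} with $(\mathsf h,\mathsf M)\in\R\times\R^d$ if
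\begin{equation}\label{comp}
|\mathsf M-\mathcal M(u)|\le\mathsf h-H(u).
\end{equation}
For fixed $q$ and $\alpha$, this is a closed convex condition on $p$.

\begin{lemma}\label{lem.rigid}
If $u$ is subluminal, no other point with the same $q$ and $\alpha$ is compatible with $(H(u),\mathcal M(u))$.
\end{lemma}

\begin{proof}
Its velocity $v'$ would satisfy $|v-v'|\le\frac12(|v|^2-|v'|^2)\le|v|\,|v-v'|$.
\end{proof}

\begin{prop}[Weak--strong uniqueness]\label{prop.ws}
In case {\rm(b)}, suppose that a subluminal solution in $Y^\sigma$ starts from $u_0=(p_0,q_0,\alpha_0)$ and exists on $[0,T]$. Let $q$ be a Lipschitz curve with $q(0)=q_0$, let $\alpha$ be given by \eqref{duh}, and put
\[
u=(m\dot q+A(q,\alpha),q,\alpha),\qquad\mathsf h=H(u_0),\qquad\mathsf M(t)=\mathcal M(u_0)-\int_0^t\nabla V(q).
\]
If $u(t)$ is compatible with $(\mathsf h,\mathsf M(t))$ for almost every $t\in[0,T]$, then $q$ is the trajectory of that solution.
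\end{prop}

\begin{proof}
By the balance laws, the hypotheses hold again at any time up to which the two trajectories agree. It is therefore enough to prove that they agree for small times. Let $\gamma=2\sigma-1>0$. For $\Lambda\in\{1,2,4,\dots\}$, define
\begin{gather*}
mw_\Lambda=\mathsf M-\mathcal K^\Lambda-A^\Lambda,\qquad
G_\Lambda=\mathsf h-V(q)-\mathcal E^\Lambda-\tfrac m2|w_\Lambda|^2,\\
\mathsf e_\Lambda=\mathsf h-H(u)+\mathcal E-\mathcal E^\Lambda,\qquad
\eps_\Lambda=\sqrt2\,\big\||k|^{-1}\chi\big\|_{L^2(|k|>\Lambda)} .
\end{gather*}
Since $\gamma\le1$ and $|k|^{-1/2}\chi\in L^2$, we have $\sum_\Lambda\Lambda^\gamma\eps_\Lambda^2<\infty$. The functions $w_\Lambda$ and $G_\Lambda$ are Lipschitz, and \eqref{bal} gives
\begin{equation}\label{wG}
m\dot w_\Lambda=F^\Lambda-\nabla V(q),\qquad\dot G_\Lambda=m(v-w_\Lambda)\cdot\dot w_\Lambda .
\end{equation}
We have $m(w_\Lambda-v)=(\mathsf M-\mathcal M(u))+(\mathcal K-\mathcal K^\Lambda)+(A-A^\Lambda)$. Hence compatibility implies, for almost every $t$,
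\begin{equation}\label{constr}
\mathcal E-\mathcal E^\Lambda\le\mathsf e_\Lambda,\qquad
m|v-w_\Lambda|\le\mathsf e_\Lambda+\eps_\Lambda\sqrt{\mathsf e_\Lambda},\qquad
G_\Lambda=\mathsf e_\Lambda+\tfrac m2(|v|^2-|w_\Lambda|^2).
\end{equation}
These relations also hold at $t=0$, with the velocity $v_0$ of $u_0$ and with $\mathsf e_\Lambda=\int_{|k|>\Lambda}|k||\alpha_0|^2$. Since $u_0\in Y^\sigma$, it follows that $w_\Lambda(0)\to v_0$ and $\sum_\Lambda\Lambda^\gamma|G_\Lambda(0)|<\infty$.

Choose $|v_0|<c'<c<1$, and $\Lambda_0$ such that $|w_\Lambda(0)|\le c'$ for $\Lambda\ge\Lambda_0$. Whenever $|w_\Lambda|\le c$,
\[
G_\Lambda\ge\mathsf e_\Lambda-cm|v-w_\Lambda|\ge(1-c)\mathsf e_\Lambda-\eps_\Lambda\sqrt{\mathsf e_\Lambda}.
\]
The quantity $\Gamma_\Lambda=G_\Lambda+\eps_\Lambda^2/(1-c)$ is then at least $\frac{1-c}2(\mathsf e_\Lambda+\eps_\Lambda^2)$, and so
\begin{equation}\label{coer}
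\mathsf e_\Lambda+|v-w_\Lambda|\le C\,\Gamma_\Lambda .
\end{equation}

Fix $\Lambda_1\ge\Lambda_0$, and let $S=\sum_{\Lambda_0\le\Lambda\le\Lambda_1}\Lambda^\gamma\Gamma_\Lambda$. Then $S(0)$ is bounded independently of $\Lambda_1$. Consider the times before one of the $w_\Lambda$, $\Lambda_0\le\Lambda\le\Lambda_1$, reaches the length $c$. There \eqref{constr}, \eqref{coer} and $\mathcal E\le\mathsf h-\inf V$ give $\|\one_{|k|\le\Lambda_1}\alpha\|_\sigma^2\le C(1+S)$. By $(B_{1/2-\sigma})$, \eqref{wG} and \eqref{coer},
\[
|\dot w_\Lambda|\le C(1+S)^{1/2}\quad(\Lambda\le\Lambda_1),\qquad\dot S\le C(1+S)^{3/2},
\]
with $C$ independent of $\Lambda_1$. So there is $\tau>0$, independent of $\Lambda_1$, such that $S\le C$ and $|w_\Lambda|\le c$ on $[0,\tau]$.

Let $\Lambda_1\to\infty$. On $[0,\tau]$ the norm $\|\alpha\|_\sigma$ is bounded, the $w_\Lambda$ are equi-Lipschitz, and $|v-w_\Lambda|\le C\Lambda^{-\gamma}$ almost everywhere. Thus $v$ has a Lipschitz representative with $v(0)=v_0$ and $|v|\le c$. Letting $\Lambda\to\infty$ in \eqref{wG} shows that $q$ solves \eqref{red}. Proposition~\ref{prop.uniq} finishes the proof.
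\end{proof}

\section{Pauli--Fierz Hamiltonians}\label{sec.PF}

Adding a constant, we assume that $V\ge1$. All operators and forms are extended in the obvious way to $\mathscr H\otimes\mathscr K$, where $\mathscr K$ is an auxiliary Hilbert space. Let $Q$ be the form domain of $\hat H^0$. The standard bound
\begin{equation}\label{field}
\|\phi(f)\Theta\|\le2\|f\|_{-1/2}\,\|\Hf^{1/2}\Theta\|+\sqrt\hslash\,\|f\|_0\,\|\Theta\|
\end{equation}
can be applied for each value of $\hat q$ when $f$ depends on $\hat q$. It shows that the form
\[
\fq(\Theta)=\sum_{i,\nu}\frac{m_i}2\|\hat v_i^\nu\Theta\|^2+\langle\Theta,V\Theta\rangle+\|\Hf^{1/2}\Theta\|^2,\qquad\Theta\in Q,
\]
is equivalent to that of $\hat H^0+1$, uniformly in $\hslash$. So $\fq$ is closed and defines $\hat H\ge1$. We give $Q$ the norm $\fq^{1/2}$. The equivalence yields $\|\one(\hat H>R')\one(\hat H^0\le R)\|^2\le C(R+1)/R'$, so that \eqref{S} also holds with $\hat H$ in place of $\hat H^0$.

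\subsection{Uniform estimates}

\begin{defn}
The \emph{elementary observables} are:
\begin{enumerate}
\item the positions $\hat q_j^{\nu'}$;
\item the fields $\phi(f)$ with $f\in\mathfrak D$;
\item the operators $y\cdot\hat p+\dG(\omega)$ with $y\in\R^{dn}$, $\omega$ real and $|\omega(k)|\le C|k|$;
\item the Hamiltonian $\hat H$.
\end{enumerate}
For type (3) we put $\omega_i(k)=k\cdot y_i-\omega(k)$, and we call the observable \emph{slow} if $\chi_i\one_{\omega_i\ne0}\in L^2$ for all $i$. Observables of the other types are always called slow.
\end{defn}

Let $Z$ be elementary, and let $U=e^{\ii rZ}$ with $r\ne0$. Then $U$ preserves $Q$. For the first three types, the canonical commutation relations give
\[
U^*m_i\hat v_i^\nu U=m_i\hat v_i^\nu+\hslash rD_i^\nu,\qquad U^*(V+\Hf)U=V+\Hf+\hslash rD_0,
\]
where, respectively,
\begin{equation}\label{table}
\begin{aligned}
&(1)&D_i^\nu&=\delta_{ij}\delta_{\nu\nu'},&D_0&=0;\\
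&(2)&D_i^\nu&=2\Ree\langle f,\ii g_i^\nu(\hat q_i)\rangle,&D_0&=\phi(\ii|k|f)+\hslash r\|f\|_{1/2}^2;\\
&(3)&D_i^\nu&=\phi\Big(\frac{1-e^{\ii\hslash r\omega_i}}{\hslash r}\,g_i^\nu(\hat q_i)\Big),\quad&D_0&=\frac{V(\hat q-\hslash ry)-V(\hat q)}{\hslash r}.
\end{aligned}
\end{equation}
For type (4) we set $D_i^\nu=D_0=0$. In all cases, for $\Theta,\Theta'\in Q$,
\begin{multline}\label{conj}
\frac{\fq(U\Theta,U\Theta')-\fq(\Theta,\Theta')}{\hslash r}
=\langle\Theta,D_0\Theta'\rangle\\
+\frac12\sum_{i,\nu}\Big(\langle\hat v_i^\nu\Theta,D_i^\nu\Theta'\rangle+\langle D_i^\nu\Theta,\hat v_i^\nu\Theta'\rangle+\frac{\hslash r}{m_i}\langle D_i^\nu\Theta,D_i^\nu\Theta'\rangle\Big).
\end{multline}

\begin{lemma}\label{lem.conj}
Let $U=e^{\ii rZ}$ and $U'=e^{\ii r'Z'}$, with $Z$ and $Z'$ elementary.
\begin{itemize}
\item[(i)] $U$ is bounded on $Q$, uniformly in $\hslash$ and in bounded $r$. As $\hslash\to0$, we have $\fq(U\Theta,U\Theta')-\fq(\Theta,\Theta')\to0$ uniformly on the unit ball of $Q$.
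\item[(ii)] $\|[J(\hat H),U]\|\to0$ for every $J\in\mathscr C_c(\R)$, and $\|[U,U']\|_{Q\to\mathscr H}\to0$.
\item[(iii)] If $Z$ is slow and $r$ is fixed, then $D_0$ and the $D_i^\nu$ are bounded from $Q$ to $\mathscr H$, uniformly in $\hslash$. For a slow $Z$ of type {\rm(3)} we have $D_i^\nu=\phi(e^{-\ii k\cdot\hat q_i}f_\hslash)$, where
\[
\|f_\hslash+\ii\omega_ig_i^\nu(0)\|_{-1/2}\to0,\qquad\hslash\|f_\hslash\|_0^2\to0 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{field} and dominated convergence, the operators $\hslash rD_i^\nu$ and $\hslash rD_0$ from $Q$ to $\mathscr H$ are uniformly bounded and tend to zero. With \eqref{conj}, this proves (i).

By (i), $(1-\eps_\hslash)\hat H\le U^*\hat HU\le(1+\eps_\hslash)\hat H$ with $\eps_\hslash\to0$. So $\|[\hat H^{-1},U]\|\to0$, and polynomial approximation gives the first claim in (ii). Since $\|\one(\hat H>R)\|_{Q\to\mathscr H}\le R^{-1/2}$, the second claim follows when $Z$ or $Z'$ is $\hat H$. The other pairs commute up to a phase $e^{\ii O(\hslash)}$, except that a unitary of type (3) conjugates $e^{\ii\phi(f)}$ into $e^{\ii\phi(e^{-\ii\hslash r\omega}f)}$. For that pair we use
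\begin{equation}\label{weylc}
\|e^{\ii\phi(f)}-e^{\ii\phi(f')}\|_{Q\to\mathscr H}\le2\|f-f'\|_{-1/2}+O(\sqrt\hslash),
\end{equation}
which follows from the Weyl relations and \eqref{field} when $f$ and $f'$ are bounded in $\mathfrak H$.

For (iii) we use \eqref{field} and dominated convergence, with the bounds
\[
\frac{|1-e^{\ii\hslash r\omega_i}|}{\hslash|r|}\le|\omega_i|,\qquad
\frac{|1-e^{\ii\hslash r\omega_i}|^2}{\hslash r^2}\le\frac{2|\omega_i|}{|r|}.
\]
In both limits the integrand is dominated by $C|\chi_i|^2\one_{\omega_i\ne0}$.
\end{proof}

\subsection{Propagation estimates}
Write $\Psi(t)=e^{-\ii t\hat H/\hslash}\Psi$. If $\Psi\in D(\hat H)$ and $U$ is a product of unitaries as above, then
\begin{equation}\label{heis}
\frac{\mathrm d}{\mathrm dt}\langle\Psi(t),U\Psi(t)\rangle=\frac\ii\hslash\Big(\fq(\Psi(t),U\Psi(t))-\fq(U^*\Psi(t),\Psi(t))\Big).
\end{equation}

\begin{lemma}\label{lem.prop}
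Let $\|\Psi\|\le1$ and $\one(\hat H>R)\Psi=0$. For $r\in\R$ and $f\in\mathfrak H$, uniformly in $\hslash$,
\begin{align*}
\big|\langle\Psi(t),e^{\ii r\hat q_i^\nu}\Psi(t)\rangle-\langle\Psi,e^{\ii r\hat q_i^\nu}\Psi\rangle\big|&\le C_R\,|t|\,(|r|+r^2),\\
\big|\langle\Psi(t),e^{\ii\phi(e^{-\ii t|k|}f)}\Psi(t)\rangle-\langle\Psi,e^{\ii\phi(f)}\Psi\rangle\big|&\le C_R\,|t|\,(\|f\|_0+\|f\|_0^2).
\end{align*}
\end{lemma}

\begin{proof}
Insert \eqref{conj}, with $\Theta=U^*\Psi(t)$ and $\Theta'=\Psi(t)$, into \eqref{heis}. Here the $D_i^\nu$ are bounded, and $\|\hat v_i^\nu\Theta\|\le\|\hat v_i^\nu\Theta'\|+\hslash|r|\|D_i^\nu\|/m_i$. This gives the first bound.

For the second bound, density allows us to take $f\in\mathfrak D$. The operator
\[
U_t=e^{\ii\phi(e^{-\ii t|k|}f)}=e^{-\ii t\Hf/\hslash}\,e^{\ii\phi(f)}\,e^{\ii t\Hf/\hslash}
\]
has derivative $-\ii U_tD_0$ on $Q$. This cancels the term with $D_0$ in \eqref{conj}, and $\|D_i^\nu\|\le C\|f\|_0$.
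\end{proof}

\section{Derivation of the characteristic equation}\label{sec.CH}

We use the controlled sequences, limit measures and symbols of Appendix~\ref{appB}. The list of observables is chosen as follows.
\begin{itemize}
\item Under $(B_0)$, it consists of $\hat q$, $\hat p$, the $\phi(\mathfrak f_l)$ and $\hat H$. Their limit coordinates are $q$, $p$, $\alpha$ and $h$. We let $\zeta$ denote all of them.
\item In case (b) we add, for $\Lambda\in\{1,2,4,\dots\}$, the observables
\[
\hat p+\dG(k\one_{|k|>\Lambda}),\qquad\dG(|k|\one_{|k|\le\Lambda}),\qquad\dG(|k|\one_{|k|>\Lambda}),
\]
with limit coordinates $\pi_\Lambda$, $E_\Lambda^-$ and $E_\Lambda^+$. We let $\zeta$ denote all coordinates except $p$ and the $E_\Lambda^+$.
\end{itemize}
In both situations every component $\zeta_j$ comes from a slow observable. According to its type, its \emph{drift} $\mathfrak b_j(u)$ is
\begin{equation}\label{drift}
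\begin{aligned}
&(1)\quad v_i^\nu,&&(2)\quad2\Ree\Big\langle f,-\ii|k|\alpha+\ii\sum_{i,\nu}v_i^\nu g_i^\nu(q_i)\Big\rangle,\\
&(3)\quad\sum_{i,\nu}2v_i^\nu\Ree\langle-\ii\omega_ig_i^\nu(q_i),\alpha\rangle-y\cdot\nabla V(q),\quad&&(4)\quad0 .
\end{aligned}
\end{equation}
Each drift is affine in $p$, and bounded on the sublevel sets of $H$.

Let $\Psi_\hslash\in\mathscr H\otimes\ell^2$ be controlled, and let $T>0$. By Lemma~\ref{lem.prop}, $\Psi_\hslash(t)$ is controlled for each $t$. So is the function $\Psi_\hslash(\cdot)$, viewed as a vector in $\mathscr H\otimes\ell^2\otimes L^2(0,T)$. Add multiplication by $t$ to the list, and pass to a subsequence along which $\Psi_\hslash(\cdot)$ has a limit measure $\fm$. Let $\bar p(t,\zeta)$ be the conditional expectation of $p$ given $(t,\zeta)$ under $\fm$, and let $\bar u=(\bar p,q,\alpha)$.

\begin{prop}\label{prop.char}
There is a narrowly continuous curve of measures $(\lambda_t)_{t\in[0,T]}$ with the following properties.
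\begin{itemize}
\item[(i)] For each $t$, every limit measure of $\Psi_\hslash(t)$ has $\zeta$-marginal $\lambda_t$. The $(t,\zeta)$-marginal of $\fm$ is $\mathrm d\lambda_t\dd t$.
\item[(ii)] For every finitely supported real sequence $r$, in the sense of distributions on $(0,T)$,
\begin{equation}\label{char}
\frac{\mathrm d}{\mathrm dt}\int e^{\ii r\cdot\zeta}\dd\lambda_t=\ii\int r\cdot\mathfrak b(\bar u(t,\zeta))\,e^{\ii r\cdot\zeta}\dd\lambda_t .
\end{equation}
\end{itemize}
\end{prop}

\begin{proof}
Let $U=U_1\cdots U_N$, where $U_j=e^{\ii r_jZ_j}$ and $Z_j$ is the observable of $\zeta_j$. Put $\Theta_j=U_j^*\cdots U_1^*\Psi_\hslash(t)$ and $\Theta_j'=U_{j+1}\cdots U_N\Psi_\hslash(t)$. The right side of \eqref{heis} is a telescoping sum:
\begin{equation}\label{tele}
\frac{\mathrm d}{\mathrm dt}\langle\Psi_\hslash(t),U\Psi_\hslash(t)\rangle=\frac\ii\hslash\sum_{j=1}^N\Big(\fq(U_j\Theta_j,U_j\Theta_j')-\fq(\Theta_j,\Theta_j')\Big).
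\end{equation}
By \eqref{conj} and Lemma~\ref{lem.conj}, this is bounded uniformly in $\hslash$ and $t$. The functions $\langle\Psi_\hslash(t),U\Psi_\hslash(t)\rangle$ are thus equi-Lipschitz. Their integrals against all exponentials $e^{\ii r_0t}$ converge, so they converge uniformly. The limit at time $t$ is the Fourier transform of the $\zeta$-marginal of any limit measure of $\Psi_\hslash(t)$. This defines $\lambda_t$ and proves (i). Narrow continuity follows from L\'evy's theorem.

Multiply \eqref{tele} by a test function $J(t)$, integrate in time, and use \eqref{conj}. By \eqref{table}, Lemma~\ref{lem.conj}(iii) and Proposition~\ref{prop.calc}(iii), every vector that occurs has a symbol. The symbols of $\Theta_j$ and $\Theta_j'$ are $e^{-\ii\sum_{l\le j}r_l\zeta_l}$ and $e^{\ii\sum_{l>j}r_l\zeta_l}$. The $j$th term therefore tends to
\[
\ii r_j\int J(t)\,\mathfrak b_j(u)\,e^{\ii r\cdot\zeta}\dd\fm .
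\]
Since $\mathfrak b_j$ is affine in $p$, we may replace $u$ by $\bar u$.
\end{proof}

\begin{cor}\label{cor.paths}
There is a finite measure $\eta$ on continuous paths $\zeta(\cdot)$, with marginals $\lambda_t$, such that almost every path has Lipschitz components and solves $\dot\zeta=\mathfrak b(\bar u(t,\zeta))$. Along such a path $m_i\dot q_i=\bar p_i-A_i(q_i,\alpha)$, and $\alpha$ is given by \eqref{duh}.
\end{cor}

\begin{proof}
We have $H(u)\le R$ almost everywhere, by Proposition~\ref{prop.calc}(ii). So $H(\bar u)\le R$ by Jensen's inequality, the drifts are bounded, and Theorem~\ref{thm.AT} applies. Along almost every path, $\|\alpha(t)\|_{1/2}^2\le R$ for almost all $t$, and then for all $t$ by lower semicontinuity. On each shell $S_l$, the drifts of type (2) give the field equation as a linear equation in $L^2(S_l)$ with a bounded generator. Its solution is \eqref{duh}.
\end{proof}

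\section{Proofs of the main results}\label{sec.proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm.flow}]
In cases (a) and (b), apply Lemma~\ref{lem.ex} for every $c<1$ that exceeds the initial speeds. In cases (c) and (d) the condition $(B_{\sigma-1/2})$ holds, so any $c$ is allowed, and conservation of energy bounds the speeds. This gives existence, together with (i) and (ii). Uniqueness follows from Proposition~\ref{prop.uniq}, applied at the last time up to which two solutions agree. Under $(B_0)$ every solution in $Y$ satisfies \eqref{red}. Hence, in cases (a), (c) and (d), uniqueness on $I(u_0)$ holds even among solutions in $Y$.

For (iii), let $u_0^l\to u_0$ and $[0,T]\subset I(u_0)$. Take $c$ larger than the speeds of $\Phi_t(u_0)$ on $[0,T]$, with $c<1$ in cases (a) and (b). Suppose that infinitely many of the solutions $\Phi_t(u_0^l)$ reach the speed $c$ by time $T$. The bound on the accelerations, compactness and uniqueness then imply the same for $\Phi_t(u_0)$, which is false. So for large $l$ they exist on $[0,T]$ with speeds below $c$. They converge to $\Phi_t(u_0)$ by Lemma~\ref{lem.ex}(ii) and uniqueness.
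\end{proof}

\begin{proof}[\bf Proof of Theorems~\ref{thm.limit} and~\ref{thm.sup}]
\emph{Step 1: reduction to bounded energy.}
Write $\varrho_\hslash$ as the partial trace of the projection on a unit vector $\Psi_\hslash\in\mathscr H\otimes\ell^2$. Choose a locally finite family of real functions $J_l\in\mathscr C_c(\R)$ with $\sum_lJ_l^2=1$, and put $\Psi_\hslash^l=J_l(\hat H)\Psi_\hslash$. By \eqref{wig} and Lemma~\ref{lem.conj}(ii), each sequence $\Psi_\hslash^l$ is controlled. Let $U$ be a product of unitaries generated by elementary observables. The same lemma and \eqref{S} give
\[
\lim_{L\to\infty}\limsup_{\hslash\to0}\,\sup_t\Big|\Tr[\varrho_\hslash(t)U]-\sum_{l\le L}\langle\Psi_\hslash^l(t),U\Psi_\hslash^l(t)\rangle\Big|=0 .
\]
So if every $\Psi_\hslash^l(t)$ has a limit measure $\fm_t^l$, then $\fm_t=\sum_l\fm_t^l$ is a probability measure, and $\varrho_\hslash(t)$ converges to the law of $u$ under $\fm_t$.

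Starting from any subsequence, we apply Section~\ref{sec.CH} to all the $\Psi_\hslash^l$ by a diagonal extraction. Let $\eta^l$ be the resulting path measures, and $\eta=\sum_l\eta^l$.

\smallskip\noindent\emph{Step 2: square integrable charges.}
Assume $(B_0)$. Then $\zeta$ contains $u$, so $\bar p=p$. By Proposition~\ref{prop.char}(i), $\varrho_\hslash(t)$ converges for every $t\in[0,T]$ to the law of $u(t)$ under $\eta$. The drift of $p$ is the right side of the second equation in \eqref{NM}. By Corollary~\ref{cor.paths}, and dominated convergence in \eqref{duh}, almost every path is a solution in $Y$. The Borel sets of $\mathscr C([0,T],Y)$ are generated by the evaluations of the coordinates, so $\eta$ induces a Borel measure on that space. This proves Theorem~\ref{thm.sup}.

In cases (a), (c) and (d), a solution in $Y$ that starts in $\Omega_t$ satisfies $u(t)=\Phi_t(u(0))$. This gives Theorem~\ref{thm.limit}(i) in these cases.

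\smallskip\noindent\emph{Step 3: case} (b).
Consider any limit measure of a controlled sequence. Decompose $\fq$ into its terms, and apply Proposition~\ref{prop.calc}(i), (iii) and (iv). We obtain
\[
h=\tfrac m2|v|^2+V(q)+E_\Lambda^-+E_\Lambda^+\qquad\text{almost everywhere.}
\]
The observables of type (3) commute, and the inequalities
\[
|\pi_\Lambda-p|\le E_\Lambda^+,\qquad|\pi_\Lambda-\pi_{\Lambda'}|\le E_\Lambda^+-E_{\Lambda'}^+\quad(\Lambda<\Lambda')
\]
hold on their joint spectrum. They are closed conditions, so they hold almost everywhere in the limit. Consequently the limits
\begin{equation}\label{hM}
\mathsf h(\zeta)=\lim_{\Lambda\to\infty}\big(h-E_\Lambda^-+\mathcal E^\Lambda\big),\qquad
\mathsf M(\zeta)=\lim_{\Lambda\to\infty}\big(\pi_\Lambda+\mathcal K^\Lambda\big)
\end{equation}
exist almost everywhere, and
\begin{equation}\label{defect}
|\mathsf M-\mathcal M(u)|\le\lim_{\Lambda\to\infty}E_\Lambda^+=\mathsf h-H(u).
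\end{equation}
Thus $u$ is compatible with $(\mathsf h,\mathsf M)$. By convexity, the same is true of $\bar u$ under the space-time measures.

Along almost every path, compare the drifts \eqref{drift} with \eqref{bal}. The first bracket in \eqref{hM} is constant in time, and the second has derivative $-\nabla V(q)$. Hence $\mathsf h$ is constant and $\dot{\mathsf M}=-\nabla V(q)$.

Fix $t\in[0,T]$, and extract a further subsequence so that $\fm_0$ and $\fm_t$ exist. Define $\kappa(\zeta)=(\mathsf M-\mathcal K,q,\alpha)$. The law of $E_\Lambda^+$ under $\fm_0$ is the narrow limit of the spectral distribution of $\dG(|k|\one_{|k|>\Lambda})$ in $\varrho_\hslash$. So \eqref{S'} gives $\lim_\Lambda E_\Lambda^+=0$ almost surely for $\fm_0$. By \eqref{defect}, $u=\kappa(\zeta)$ and $\mathsf h=H(\kappa(\zeta))$ almost surely for $\fm_0$. In particular, $\kappa(\zeta(0))$ has law $\mu_0$ under $\eta$.

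Almost every path with $\kappa(\zeta(0))\in\Omega_t$ now satisfies the hypotheses of Proposition~\ref{prop.ws} on $[0,t]$. With the balance laws, this yields $\kappa(\zeta(t))=\Phi_t(\kappa(\zeta(0)))$. It also shows that $\zeta(t)$ belongs to the Borel set
\[
\mathcal B=\{\zeta:\ \kappa(\zeta)\text{ is subluminal and }\mathsf h(\zeta)=H(\kappa(\zeta))\}.
\]
By \eqref{defect} and Lemma~\ref{lem.rigid}, $u=\kappa(\zeta)$ holds $\fm_t$-almost surely on $\{\zeta\in\mathcal B\}$. The law of $\zeta$ under $\fm_t$ is that of $\zeta(t)$ under $\eta$. Hence the law of $u$ under $\fm_t$ dominates $(\Phi_t)_\sharp(\mu_0|_{\Omega_t})$. This is Theorem~\ref{thm.limit}(i).

\smallskip\noindent\emph{Step 4: conclusion.}
Part (ii) follows from (i), because both sides of the inequality are then probability measures. For (iii), note that the Fourier transform of $\mu_0$ is continuous on $\mathfrak H$. Apply the second bound of Lemma~\ref{lem.prop} to $\one(\hat H\le R)\Psi_\hslash$, and use \eqref{S}. We find
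\[
\lim_{\|f\|_0\to0}\limsup_{\hslash\to0}\|(e^{\ii\phi(f)}-1)\Psi_\hslash(t)\|=0 .
\]
The measure $(\Phi_t)_\sharp\mu_0$ is carried by $X^\sigma$, so its Fourier transform is also continuous on $\mathfrak H$. By the Weyl relations, the convergence extends from $\mathfrak D$ to $\mathfrak H$.
\end{proof}

Two of the three counterexamples rest on the following lemma.

\begin{lemma}\label{lem.esc}
Let $0<\beta<1$ and $c,C>0$. There are $\tau,c_*>0$ such that the following holds for every $\eps>0$. Let $y\in\mathscr C^2$ and $N\in\mathscr C^1$ be defined on $[0,\tau']$, $\tau'\le\tau$, with $y(0)=0$ and $\dot y(0)=N(0)=\eps$. Suppose that
\[
\dot N\le C(y^\beta+N),\qquad\ddot y\ge cy^\beta-CN\qquad\text{wherever }y\ge0 .
\]
Then $y(t)\ge y_*(t):=c_*t^{2/(1-\beta)}$ on $[0,\tau']$.
\end{lemma}

\begin{proof}
As long as $\dot y\ge0$, Gr\"onwall's lemma gives $N(t)\le e^{Ct}(\eps+Ct\,y(t)^\beta)$. For small $\tau$ it follows that $\ddot y\ge\frac c2y^\beta-2C\eps$, and hence $\dot y\ge\frac\eps2+\frac c2\int_0^ty^\beta$. So $\dot y$ stays positive. Choose $c_*$ such that $\ddot y_*=\frac c2y_*^\beta$. Then $y>y_*$ for small $t>0$. At a first time of contact we would have $\dot y>\dot y_*$, which is impossible.
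\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm.opt}]
We take all masses equal to $1$, and write $k=(k_1,k_\perp)$. Fix a nonzero even function $0\le\psi\in\mathscr C_c^\infty(\R^{d-1})$ supported in the unit ball, and let
\[
\chi(k)=(1+k_1^2)^{-a/2}\,\psi(k_\perp),\qquad a>0 .
\]
This form factor satisfies \eqref{B} for all $s<a-\frac12$. We use the following elementary facts, valid for $0<\beta<1$ with some $c_\beta>0$:
\begin{equation}\label{sine}
\int_1^\infty\frac{\sin(ry)}{r^{1+\beta}}\dd r=c_\beta\sgn(y)|y|^\beta+O(|y|),\qquad
\int_1^\infty\frac{\min(1,r|y|)}{r^{1+\beta}}\dd r\le C|y|^\beta .
\end{equation}

\smallskip\noindent\emph{A resonant trajectory.}
In (i) and (ii) we have $a>\frac12$, so $(B_0)$ holds. Let $v_*=e_1+e_2$ and $\Delta(k)=k\cdot v_*-|k|$. On the tube $\mathcal T=\{k_1\ge1,\ |k_\perp|\le1\}$ we have $|\Delta|\le2$. The initial field will be supported in $\mathcal T$. The force along the straight line $q=tv_*$ is then
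\[
F_*(t)=\Ree\int e^{\ii t\Delta}L_k(v_*)f\dd k-\int_0^t\!\!\int\chi^2\cos(\tau\Delta)\,L_k(v_*)\Pi_kv_*\dd k\dd\tau,
\]
which is of class $\mathscr C^1$ on $\R$. Take a basis $(\ell_\nu)$ of $\R^d$ with $\ell_\nu\cdot v_*=1$, and write $F_*=\sum_\nu F_{*,\nu}\ell_\nu$. Let $V$ be the function $\sum_\nu\int_0^{\ell_\nu\cdot q}F_{*,\nu}$, multiplied by a smooth cutoff equal to $1$ near the segment $[0,v_*]$. Then \eqref{A} holds, and $\nabla V(tv_*)=F_*(t)$ for $0\le t\le1$. So the straight line is a solution on $[0,1]$. Let $u_0$ be its datum. For any other trajectory with $q(0)=0$, put $z=q-tv_*$ and $y=z\cdot e_1$.

\smallskip\noindent\emph{Proof of} (i).
Choose $\max(1,s+\frac12)<a<2-\sigma$ and $\sigma+a-1<\beta<1$. Define $\alpha_0$ by
\[
f=\ii\sqrt{2|k|}\,\chi\,\alpha_0=-\ii\,\one_{\mathcal T}\,k_1^{-1-\beta}\psi(k_\perp)\,\Pi_ke_2,
\]
with $\alpha_0=0$ where $\chi=0$. Then $|\alpha_0|\le C\one_{\mathcal T}k_1^{a-3/2-\beta}$, so $u_0\in X^\sigma$. Let $u_\eps^\pm$ be obtained from $u_0$ by adding $\pm\eps e_1$ to $p$, with $0<\eps\le1$. Consider any solution in $Y$ that starts from $u_\eps^\pm$. Its speed is bounded by conservation of energy. Put $N(t)=\eps+\int_0^t|\ddot z|$, so that $|z|+|\dot z|\le2N$ on $[0,1]$.

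Since $a>1$, the function $(1+|k|)\chi^2$ is integrable. So the term with $\chi^2$ in \eqref{red} differs from its value on the straight line by $O(N)$, and so does $\nabla V$. In the term with $f$, we may replace $v$ by $v_*$ and drop $k_\perp\cdot z_\perp$ from the phase, at the same cost. Thus
\[
\ddot z=\int_{\mathcal T}\big(\sin(t\Delta+k_1y)-\sin(t\Delta)\big)\,k_1^{-1-\beta}\,\psi\,L_k(v_*)\Pi_ke_2\dd k+O(N).
\]
On $\mathcal T$ we have $L_k(v_*)\Pi_ke_2=e_1+O(1/k_1)$. The difference of sines equals $\sin(k_1y)+O(t\min(1,k_1|y|))$. By \eqref{sine}, there is $c>0$ such that
\[
\ddot z=c\sgn(y)|y|^\beta e_1+O(t|y|^\beta+N).
\]
Lemma~\ref{lem.esc}, applied to $\pm y$, gives $\pm y(t)\ge y_*(t)$ on an interval $[0,\tau]$. This interval depends neither on $\eps$ nor on the solution. Since $(B_{1/2})$ holds, Lemma~\ref{lem.ex} allows us to let $\eps\to0$. We obtain two solutions in $X^\sigma$ that start from $u_0$, with $y\ge y_*$ and $y\le-y_*$. Both extend globally.

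Now fix $t\in(0,\tau]$. The coherent states centred at $u_\eps^\pm$ converge to the Dirac mass at that point and satisfy \eqref{S}; see \cite{AFH}. By Theorem~\ref{thm.sup}, their probability at time $t$ of the event $\pm(\hat q^1-t)\le y_*(t)/2$ tends to zero with $\hslash$, for each fixed $\eps$. This remains true if $\eps=\eps(\hslash)$ tends to zero slowly enough. The two resulting families converge to $\delta_{u_0}$ at time zero. Their centres are bounded in $X^\sigma$, so they satisfy all the moment bounds of \cite{AFH}. At time $t$, their limits are carried by the disjoint sets $\{\pm(q^1-t)\ge y_*(t)/2\}$.

\smallskip\noindent\emph{Proof of} (ii).
Choose $\max(\frac12,s+\frac12)<a<1$, and let $\beta=2a-1$ and $\alpha_0=0$. For a solution in $Y$ that starts from $u_0$, put $\bar z(t)=\sup_{[0,t]}|z|$ and $N(t)=\int_0^t|\ddot z|$. We have $\int\chi^2\min(1,|k|\bar z)\dd k\le C\bar z^\beta$. Comparison with the straight line therefore gives
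\[
\dot N\le Ct\bar z^\beta+CN .
\]
It follows that $\bar z\le tN\le Ct^3\bar z^\beta$, that is, $\bar z(t)\le Ct^{3/(1-\beta)}$.

Let $K=\delta t^{-3/(1-\beta)}$, with a small constant $\delta>0$. Suppose that $t$ is small, and that $k\in\mathcal T$ with $K\le k_1\le2K$. Then $|\theta|\le2t+|k|\bar z(t)\le1$ and $e_2\cdot\Pi_kv\ge\frac12$ throughout $[0,t]$. Hence $|\Pi_kb(t,k)|\ge t/4$, and \eqref{duh} yields
\[
\|\alpha(t)\|_1^2=\frac12\int|k|\,\chi^2\,|\Pi_kb|^2\dd k\ge c\,t^2K^{1-\beta}=c\,\delta^{1-\beta}\,t^{-1}.
\]

\smallskip\noindent\emph{Proof of} (iii).
Choose $s+\frac12<a<\frac12$, and let $\beta=2a$. Take $\chi_1=\chi=-\chi_2$, $V=0$, $\alpha_0=0$ and $v_*=\frac12e_2$. Let $u_0$ be the datum in which both particles are at the origin with velocity $v_*$. Change the first velocity to $v_*\pm\eps e_1$. For small $\eps$, Lemma~\ref{lem.ex} gives solutions with speeds at most $\frac34$ on a common interval. Put
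\[
N(t)=\eps+\int_0^t(|\dot v_1|+|\dot v_2|),\qquad z=q_1-q_2=O(N),\qquad y=z\cdot e_1 .
\]
Integration by parts gives
\[
b_j=\frac{e^{-\ii\theta_j}-1}{\ii(|k|-k\cdot v_*)}\,v_*+O\Big(\frac N{|k|}\Big).
\]
Insert this into \eqref{red}. Up to errors $O(N)$, both $\dot v_1$ and $-\dot v_2$ equal
\[
\int\chi^2\sin(k\cdot z)\,\frac{L_k(v_*)\Pi_kv_*}{|k|-k\cdot v_*}\dd k .
\]
With a further error $O(N)$, we may replace $k\cdot z$ by $k_1y$ and restrict the integral to $|k_1|\ge1$. There
\[
\chi^2\,\frac{e_1\cdot L_k(v_*)\Pi_kv_*}{|k|-k\cdot v_*}=\psi^2\,|k_1|^{-1-\beta}\Big(\tfrac14\sgn k_1+O(|k_1|^{-1})\Big).
\]
By \eqref{sine}, $\dot N\le C(|y|^\beta+N)$ and $\ddot y=c\sgn(y)|y|^\beta+O(N)$, with $c>0$. Lemma~\ref{lem.esc} gives $\pm y\ge y_*$. Letting $\eps\to0$ by means of Lemma~\ref{lem.ex}(ii), we obtain two distinct subluminal solutions in $X^\sigma$ that start from $u_0$.
\end{proof}

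\appendix
\section{Measure theoretical tools}\label{appA}

Give $\R^\N$ the product topology. The following result is due to Ambrosio and Trevisan \cite[Theorem 7.1]{AT}.

\begin{thm}[Superposition principle]\label{thm.AT}
Let $(\lambda_t)_{t\in[0,T]}$ be a narrowly continuous curve of Borel probability measures on $\R^\N$. Let $\mathfrak c:(0,T)\times\R^\N\to\R^\N$ be Borel, with $\int_0^T\!\int|\mathfrak c_j|\dd\lambda_t\dd t<\infty$ for each $j$. Suppose that
\[
\frac{\mathrm d}{\mathrm dt}\int G\dd\lambda_t=\int\mathfrak c\cdot\nabla G\dd\lambda_t
\]
in the sense of distributions, for every $\mathscr C_b^1$ function $G$ of finitely many coordinates. Then there is a probability measure on $\mathscr C([0,T],\R^\N)$ with marginals $\lambda_t$, carried by paths with absolutely continuous components that solve $\dot\zeta=\mathfrak c(t,\zeta)$ almost everywhere.
\end{thm}

By normalization, the theorem holds for finite measures of constant mass. If each $\mathfrak c_j$ is bounded, it suffices to check the equation for $G=e^{\ii r\cdot\zeta}$. Indeed, Fourier inversion then gives it for smooth compactly supported functions, and truncation and mollification give the general case.

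\section{Semiclassical calculus at bounded energy}\label{appB}

A bounded sequence $\Psi_\hslash\in\mathscr H\otimes\mathscr K$ is \emph{controlled} if $\one(\hat H>R)\Psi_\hslash=0$ for some fixed $R$, and
\[
\lim_{r\to0}\limsup_{\hslash\to0}\|(e^{\ii r\hat q_i^\nu}-1)\Psi_\hslash\|=0\qquad\text{for all }i,\nu .
\]
Fix a sequence $(\mathfrak f_l)_{l\ge1}$ in $\mathfrak D$ such that the fields $|k|^{-1/2}\mathfrak f_l$ form an orthonormal basis of the real Hilbert space $\mathfrak H$. We choose it so that $\mathfrak f_{2l}=\ii\mathfrak f_{2l-1}$ and each $\mathfrak f_l$ is supported in one of the shells $S_j$, $j\in\mathbb Z$. The coordinates $2\Ree\langle\mathfrak f_l,\alpha\rangle$ identify fields of finite energy with square summable real sequences. The sum of their squares is $4\|\alpha\|_{1/2}^2$.

Let $(Z_j)_{j\in\N}$ be a list of elementary observables that contains $\hat H$, the $\phi(\mathfrak f_l)$, and the components of $\hat q$ and $\hat p$. It may also contain one fixed bounded self-adjoint operator on $\mathscr K$. A \emph{polynomial} $\hat P$ is a formal linear combination of finite products of the unitaries $e^{\ii rZ_j}$. Replacing each $Z_j$ by a real variable $z_j$ gives a trigonometric polynomial $P$ on $\R^\N$. We write $h$ for the variable of $\hat H$.

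A finite measure $\fm$ on $\R^\N$ is a \emph{limit measure} of $\Psi_\hslash$ if, along a subsequence,
\[
\langle\Psi_\hslash,\hat P\Psi_\hslash\rangle\to\int P\dd\fm\qquad\text{for all }\hat P .
\]
Along that subsequence, we say that vectors $\Xi_\hslash$ have the \emph{symbol} $\xi\in L^2(\fm)$ if there are polynomials with
\[
P_l\to\xi\ \text{ in }L^2(\fm),\qquad\lim_{l\to\infty}\limsup_{\hslash\to0}\|\Xi_\hslash-\hat P_l\Psi_\hslash\|=0 .
\]
Scalar products of such vectors converge to the scalar products of their symbols. Applying $\hat P$ multiplies the symbol by $P$. Having a symbol is preserved by linear combinations, and by approximation in the sense just displayed.

\begin{prop}\label{prop.calc}
Every controlled sequence has a limit measure $\fm$. For any limit measure, any polynomial $\hat P$ and $\Theta=\hat P\Psi_\hslash$, the following statements hold.
\begin{itemize}
\item[(i)] $1\le h\le R$ almost everywhere, and $\fq(\Theta)\to\int h|P|^2\dd\fm$.
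\item[(ii)] Almost everywhere, the coordinates define a point $u=(p,q,\alpha)\in Y$ with $H(u)\le h$. The convergence \eqref{wig} holds for $\Psi_\hslash$, with the law of $u$ as limit.
\item[(iii)] Let $G_\hslash\to G$ in $\mathscr C_b(\R^{dn})$. Let $\|f\|_{-1/2}<\infty$, $\|f_\hslash-f\|_{-1/2}\to0$ and $\hslash\|f_\hslash\|_0^2\to0$. Then the vectors
\[
G_\hslash(\hat q)\Theta,\qquad\phi(f_\hslash)\Theta,\qquad\phi(e^{-\ii k\cdot\hat q_i}f_\hslash)\Theta,\qquad\hat v_i^\nu\Theta
\]
have the symbols $G(q)P$, \ $2\Ree\langle f,\alpha\rangle P$, \ $2\Ree\langle e^{-\ii k\cdot q_i}f,\alpha\rangle P$ \ and \ $v_i^\nu P$.
\item[(iv)] If $Z_j=\dG(\omega)$ with $0\le\omega\le|k|$, then $\|Z_j^{1/2}\Theta\|^2\to\int z_j|P|^2\dd\fm$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Existence.}
For every $j$ we have $\lim_{r\to0}\limsup_\hslash\|(e^{\ii rZ_j}-1)\Psi_\hslash\|=0$. For the positions this is an assumption. For the other observables it follows from $|Z_j|\le C\hat H$.

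By Lemma~\ref{lem.conj}, the unitaries in a product applied to $\Psi_\hslash$ can be reordered, with an error that tends to zero. Extract a subsequence along which $\langle\Psi_\hslash,\prod_je^{\ii r_jZ_j}\Psi_\hslash\rangle$ converges for all finitely supported rational sequences $r$. By the two facts just noted, it converges for all finitely supported real $r$. Moreover, the limit is positive definite, and continuous on each $\R^N$. The theorems of Bochner and Kolmogorov provide $\fm$.

We record two consequences. First, by L\'evy's theorem, the joint spectral distribution in $\Theta$ of finitely many commuting $Z_j$ converges narrowly to the corresponding marginal of $|P|^2\fm$. Second, trigonometric polynomials are dense in $L^2$ of every finite measure on $\R^\N$. Hence a real $\xi\in L^1(\fm)$ with $\int\xi|P|^2\dd\fm\ge0$ for all $P$ is nonnegative. These facts give the symbol of $G_\hslash(\hat q)\Theta$. They also show that $1\le h\le R$, and that $\hat H\Psi_\hslash$ has the symbol $h$.

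\smallskip\noindent\emph{The energy.}
By Lemma~\ref{lem.conj}(i),
\[
\fq(\Theta)=\fq(\hat P^*\hat P\Psi_\hslash,\Psi_\hslash)+o(1)=\langle\hat P^*\hat P\Psi_\hslash,\hat H\Psi_\hslash\rangle+o(1),
\]
which proves (i). Apply (i) to the polynomial $(e^{\ii rZ_j}-1)\hat P$. By dominated convergence,
\begin{equation}\label{key}
\lim_{\eps\to0}\limsup_{\hslash\to0}\frac1\eps\int_0^\eps\fq\big((e^{\ii rZ_j}-1)\Theta\big)\dd r=0 .
\end{equation}
This estimate replaces higher moment bounds. We combine it with
\begin{equation}\label{avg}
\frac1\eps\int_0^\eps|e^{\ii rx}-1|^2\dd r\ge c\min(1,\eps^2x^2).
\end{equation}
In the situation of (iv), we have $Z_j\le\hat H$. So \eqref{key} and \eqref{avg} give
\[
\lim_{\eps\to0}\limsup_{\hslash\to0}\|\one(Z_j>1/\eps)Z_j^{1/2}\Theta\|=0 .
\]
With the narrow convergence of the spectral distributions, this proves (iv).

\smallskip\noindent\emph{Linear observables.}
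Let $Z_j$ be $\hat p_i^\nu$ or $\phi(\mathfrak f_l)$. It is uniformly bounded from $Q$ to $\mathscr H$, so $z_j\in L^2(\fm)$ by Fatou's lemma. Moreover,
\[
\Big\|\Big(Z_j-\frac{e^{\ii\eps Z_j}-1}{\ii\eps}\Big)\Theta\Big\|^2\le\frac1\eps\int_0^\eps\|Z_j(e^{\ii rZ_j}-1)\Theta\|^2\dd r .
\]
By \eqref{key}, $Z_j\Theta$ has the symbol $z_jP$. Next, $\phi(f)^2+\phi(\ii f)^2=4\hat a^*(f)\hat a(f)+2\hslash\|f\|_0^2$. For fixed $L$ this gives
\begin{equation}\label{bessel}
\frac14\sum_{l\le2L}\|\phi(\mathfrak f_l)\Theta\|^2\le\|\Hf^{1/2}\Theta\|^2+O(\hslash).
\end{equation}
Let $\hslash\to0$, and use that $P$ and $L$ are arbitrary. We see that the coordinates define a field with $\|\alpha\|_{1/2}^2\le h$ almost everywhere.

Real linear combinations of the $\mathfrak f_l$ are dense for the norm $\|\cdot\|_{-1/2}$. So \eqref{weylc} gives \eqref{wig}, and \eqref{field} gives the symbol of $\phi(f_\hslash)\Theta$.

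\smallskip\noindent\emph{Fields at the position of a particle.}
By \eqref{field}, we may assume that $f_\hslash=f\in\mathfrak D$. Divide the support of $f$ into finitely many sets $C_l$ of diameter at most $\eps$, and choose $k_l\in C_l$. The vector
\[
\sum_l\Big(\cos(k_l\cdot\hat q_i)\,\phi(\one_{C_l}f)-\sin(k_l\cdot\hat q_i)\,\phi(\ii\one_{C_l}f)\Big)\Theta
\]
has the symbol $\sum_l2\Ree\langle e^{-\ii k_l\cdot q_i}\one_{C_l}f,\alpha\rangle P$. As $\eps\to0$, this tends in $L^2(\fm)$ to the symbol claimed in (iii). By \eqref{field}, the distance from this vector to $\phi(e^{-\ii k\cdot\hat q_i}f)\Theta$ is at most
\[
C\,\big\|\min(1,\eps|\hat q_i|)\,(\Hf+1)^{1/2}\Theta\big\| .
\]
Apply \eqref{key} and \eqref{avg} to the components of $\hat q_i$. They show that this distance vanishes as $\hslash\to0$ and then $\eps\to0$. The choice $f=g_i^\nu(0)$ gives the symbol of $\hat v_i^\nu\Theta$, and (iii) is proved. Finally, (i), (iii) and \eqref{bessel} give $H(u)\le h$.
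\end{proof}

\end{document}
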